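\documentclass[aps,prl,onecolumn,12pt]{revtex4}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vC}{\boldsymbol{C}}
\newcommand{\vS}{\boldsymbol{S}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Spin-orbit trace formulae that are uniform in coupling strength
and spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a trace formula for spin-orbit Hamiltonians that is uniform in
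the coupling $\kappa$ and the spin $S$, as long as $\hbar\kappa S$ stays
below a constant and $S$ grows at most like a power of $\kappa$. It joins
the weak- and strong-coupling formulae, with an error $O(\hbar)$ per spin
component. For $\kappa\gg\hbar^{-1/2}$, under a twist condition, it
becomes a sum over periodic orbits of the coupled classical translational
and spin dynamics. This holds for every spin, including $S=1/2$, with a
classical spin of length $\hbar\sqrt{S(S+1)}$.
\end{abstract}

\maketitle

The Comment \cite{BGK} by Bolte, Glaser and Keppeler on the Letter
\cite{PAMB} asks which classical dynamics governs the density of states of
\begin{equation}
\label{H}
 \hat H=H_0(\hat q,\hat p)+\kappa\hbar\,\hat{\vS}\cdot\vC(\hat q,\hat p)
\end{equation}
on $L^2(\mathbb{R}^d)\otimes\mathbb{C}^{2S+1}$. Here Weyl quantization is
used, $\kappa\ge0$, $S\ge1/2$, and the spin matrix $\hat S_3$ has the
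eigenvalues $m=-S,\dots,S$. The candidate put forward in \cite{PAMB} is
the flow of $H=H_0+\kappa\,\vs\cdot\vC$,
\begin{equation}
\label{flow}
 \dot q=\partial_pH\,,\qquad \dot p=-\partial_qH\,,\qquad
 \dot{\vs}=\kappa\,\vC\times\vs\,,
\end{equation}
in which the spin acts back on the orbit. The conclusion of \cite{BGK} is
that (\ref{flow}) belongs only to the limit $S\to\infty$ with $\hbar S$
fixed. In this note we let $\hbar$, $\kappa$ and $S$ vary independently.
We find that (\ref{flow}) then determines the trace formula in a much
larger region, and that high spin is not required.

Trace formulae for (\ref{H}) have been established in three scenarios. If
one writes $\kappa\sim\hbar^{-a}$ and $S\sim\hbar^{-b}$, a bounded
spin-orbit energy confines the exponents to the triangle $a,b\ge0$,
$a+b\le1$, and the three scenarios are its corners. At $(0,0)$ the orbits
of $H_0$ enter, weighted with a character of SU(2) \cite{BK}. At $(1,0)$
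the orbits of $H_0+m\hbar\kappa|\vC|$ enter, with additional phases
\cite{LF,FG,BK}. The corner $(0,1)$ is the setting of \cite{GU}. Formal
path integral arguments that (\ref{flow}) also applies at finite spin were
given in \cite{Reply,Z,PZ}. However, \cite{Reply} leaves open how the spin
length should be renormalized, and \cite{PZ} does not recover the
``no-name'' phase of \cite{LF}. Two further works are close to ours.
Littlejohn and Weigert \cite{LW} found a formal correspondence, through
second order, between classical averaging and quantum diagonalization for
a neutral particle in a magnetic field. Gat, Lein and Teufel \cite{GLT}
proved an Egorov theorem for (\ref{flow}) with $S=1/2$, spin length
$\hbar\sqrt3/2$ and fixed $\kappa$. Our result covers all points of the
triangle with $a>0$ together with the corner $(0,0)$. It does not follow
from space-adiabatic perturbation theory \cite{PST}, since the gaps
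$\hbar\kappa|\vC|$ may be almost as small as $\hbar$, while the
eigenvectors vary on the scale $1/S$.

We make the following assumptions. Let $z=(q,p)$ and let $w(z)\ge1$ be an
order function \cite{DS}. The real functions $H_0$ and $C_j$ are symbols
of weight $w$, i.e.\ they and all their derivatives are $O(w)$. The energy
$E$ is a regular value of $H_0$, and $|H_0-E|\ge cw$ outside a compact
set. The test function is
$\rho(y)=\frac1{2\pi}\int\tilde\rho(t)\ue^{\ui ty}\ud t$ with
$\tilde\rho\in C_c^\infty((0,T))$. The periodic orbits $\gamma$ of $H_0$
with energy $E$ and period in $\supp\tilde\rho$, repetitions included, are
non-degenerate and hence finite in number. Finally, $\vC\ne0$ on these
orbits. Elsewhere $\vC$ may vanish. We study
\begin{equation}
 \cN(\hat H)=\Tr F(\hat H)\,,\qquad
 F(y)=f(y)\,\rho\Big(\frac{E-y}{\hbar}\Big)\,,
\end{equation}
where $f$ is a smooth cutoff that equals one near $E$ and is supported in
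a small fixed interval $[E-\eta,E+\eta]$. Constants never depend on
$\hbar$, $\kappa$ or $S$, and we abbreviate
\begin{equation}
 \eps=\hbar\kappa\,,\qquad \lambda=\eps\sqrt{S(S+1)}\,,\qquad
 \delta=\min(1,\kappa^{-1})\,.
\end{equation}

The classical input comes from (\ref{flow}) with
$|\vs|=\hbar\sqrt{S(S+1)}$, so that $\vx=\kappa\vs$ has length $\lambda$.
Averaging over the precession to order $N$ (Lemma~\ref{nf} below) gives a
canonical transformation $\Psi$ such that, near the orbits $\gamma$ and
for $\kappa\ge1$, one has $H\circ\Psi=h(z;x_3)+O(\kappa^{-N})$ with
\begin{equation}
\label{h}
 h(z;\mu)=H_0(z)+\mu|\vC(z)|+\sum_{k=1}^{N-1}\delta^kh_k(z;\mu,\lambda^2)\,.
\end{equation}
The $h_k$ are polynomials in $\mu$ and $\lambda^2$ without constant term.
For $\kappa<1$ we take (\ref{h}) as a definition. For small $\mu$ and
$\lambda$ each $\gamma$ continues to a periodic orbit of $h(\cdot\,;\mu)$
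of energy $E$. Its action and Gutzwiller amplitude are
\begin{equation}
\label{WA}
 W_\gamma(\mu)=\oint p\,\ud q\,,\qquad
 A_\gamma(\mu)=\frac{\tilde\rho(T_\gamma)}{2\pi}\,
 \frac{T_\gamma^\#\,\ue^{-\ui\pi\sigma_\gamma/2}}
      {|\det(1-\mathcal{M}_\gamma)|^{1/2}}\,,
\end{equation}
in terms of its period $T_\gamma$, primitive period $T_\gamma^\#$, Maslov
index $\sigma_\gamma$ and linearized Poincar\'e map $\mathcal{M}_\gamma$.
The dependence on $\lambda^2$ and $\delta$ is smooth and is suppressed.
At moderate coupling one more phase is needed. Let $g_\gamma\in$ SU(2) be
the solution of $\ui\dot g=\frac\kappa2\boldsymbol{\sigma}\cdot\vC\,g$,
$g(0)=1$, after one period of the unperturbed orbit $\gamma$. Let
$\Delta_\gamma(\kappa)$ be a real number of least modulus such that
$g_\gamma$ has the eigenvalues $\ue^{\pm\ui\theta_\gamma/2}$ with
\begin{equation}
\label{theta}
 \theta_\gamma=\kappa\,W_\gamma'\big|_{\mu=\lambda=0}+\Delta_\gamma\,.
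\end{equation}

\begin{theorem}
\label{T1}
There is a $\lambda_0>0$ such that for every $\nu>0$ and all sufficiently
large $N$, as $\hbar\to0$,
\begin{equation}
\label{TF1}
 \cN(\hat H)=\sum_\gamma\sum_{m=-S}^{S}A_\gamma(\eps m)\,
 \ue^{\frac\ui\hbar W_\gamma(\eps m)+\ui m\Delta_\gamma}+O(\hbar S)\,,
\end{equation}
uniformly in all $\kappa$ and $S$ with $\lambda\le\lambda_0$ and
$S\le\nu(1+\kappa)^\nu$. Moreover, $\Delta_\gamma=O((1+\kappa)^{1-N})$.
\end{theorem}

In this region $\hbar S$ and $\delta\lambda$ are $O(\hbar^{1/(1+\nu)})$.
Hence the error tends to zero, and the orbits in (\ref{WA}) exist for a
$\lambda_0$ independent of $N$. The region contains every fixed spin at
all couplings from zero up to order $1/\hbar$. For any $\alpha>0$ and
suitable $\nu$ it also contains all spins with $\lambda\le\lambda_0$ once
$\kappa\ge\hbar^{-\alpha}$, and then $\Delta_\gamma$ may be dropped. At
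fixed $\kappa$ and $S$ the sum over $m$ produces the character
$\sum_m\ue^{\ui m\theta_\gamma}$ of the weak-coupling formula. At fixed
$\eps$ and $S$ one obtains the strong-coupling formula, whose additional
phases are thus all due to the classical term
$\delta h_1=\hbar h_1/\eps$.

The second result replaces the orbits of the averaged Hamiltonian by true
periodic orbits of (\ref{flow}). We use the canonical coordinates
$(z,I,\phi)$ supplied by $\Psi$, where $I=x_3/\kappa$ and $\phi$ is the
azimuth of $\vx$. Put $\chi_S(u)=\chi_0(|u|-S)$, with a fixed smooth
$\chi_0$ that equals $1$ on $(-\infty,0]$ and $0$ on $[\frac14,\infty)$.

\begin{theorem}
\label{T2}
Assume in addition the twist condition that $W_\gamma''\ne0$ at
$\mu=\lambda=\delta=0$ for every $\gamma$. Let $\lambda_0$ be small
enough, $\alpha>0$ and $N$ sufficiently large. For
$\kappa\ge\hbar^{-\alpha}$ and $\lambda\le\lambda_0$ consider the pairs
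$(\gamma,k)$, $k\in\mathbb{Z}$, for which
$\kappa W_\gamma'(\mu_k)=-2\pi k$ has a solution with
$|\mu_k|\le\eps(S+\frac14)$. If $\hbar$ is small, then for each pair the
flow (\ref{flow}) with $|\vs|=\hbar\sqrt{S(S+1)}$ has a periodic orbit of
energy $E$ that follows $\gamma$ while $\phi$ advances by $2\pi k$. With
the actions $\cR_{\gamma k}=\oint(p\,\ud q+I\,\ud\phi)$ of these orbits,
\begin{equation}
\label{TF2}
 \cN(\hat H)=\sum_{\gamma,k}(-1)^{2Sk}\,
 \chi_S\Big(\frac{\mu_k}{\eps}\Big)A_\gamma(\mu_k)
 \sqrt{\frac{2\pi\ui}{\hbar\kappa^2W_\gamma''(\mu_k)}}\;
 \ue^{\frac\ui\hbar\cR_{\gamma k}}
 +O\Big(\frac1{\kappa\sqrt\hbar}\Big)
\end{equation}
uniformly in $\kappa$ and $S$, with the principal branch of the root.
\end{theorem}

The twist condition concerns only the ray Hamiltonians $H_0+\mu|\vC|$. For
constant $|\vC|$ it reads $\ud T_\gamma/\ud E\ne0$. The error in
(\ref{TF2}) is of the order of a single term. It tends to zero whenever
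$\hbar\kappa^2\to\infty$, whatever the spin.

We shall use the Weyl calculus \cite{DS} and the scalar trace formula
\cite{scalar} in the following form. For a scalar Hamiltonian satisfying
our assumptions on $H_0$, and a smooth $a_t(z)$ supported in a fixed
compact set of $z$,
\begin{equation}
\label{scalar}
 \frac1{2\pi}\int\tilde\rho(t)\,\ue^{\frac\ui\hbar Et}
 \Tr\big[\Op(a_t)\,\ue^{-\frac\ui\hbar\hat H_0t}\big]\ud t
 =\sum_\gamma\ue^{\frac\ui\hbar W_\gamma}
 \big(A_\gamma a_\gamma+\hbar A^{(1)}_\gamma[a]\big)
 +O(\hbar^2\|a\|_{C^r})\,.
\end{equation}
Here $a_\gamma$ is the time average of $a_{T_\gamma}$ over $\gamma$, the
order $r$ is fixed, and $A_\gamma^{(1)}[a]=O(\|a\|_{C^r})$ is independent
of $\hbar$. As a non-degenerate stationary phase expansion,
(\ref{scalar}) is locally uniform in smooth families of Hamiltonians, and
a term of order $\hbar^2$ in the symbol changes it by $O(\hbar)$. The
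estimates of the calculus also hold for matrix symbols measured in the
operator norm, with constants independent of the size of the matrices
\cite{Teufel}.

The main step is a normal form which treats $\hbar$ and $\eps$ as two
Planck constants and expands only in their ratio $\delta$. The matrices
$\hat{\vx}=\eps\hat{\vS}$ obey $[\hat x_1,\hat x_2]=\ui\eps\hat x_3$ and
$\|\hat x_j\|\le\lambda$. Let $\cP$ be the space of real polynomials in
$\vx$ and $\eps^2$ whose coefficients are symbols of weight $w$, and
$\cP_c$ the subspace with coefficients in $C_c^\infty$. We quantize
$a\in\cP$ by Weyl ordering in $z$ and symmetric ordering in $\hat{\vx}$.
The average of $a$ over $\phi$ is written $\bar a$. The orbital and spin
brackets are normalized by $\{q_j,p_j\}_o=1$ and $\{x_1,x_2\}_s=x_3$, so
that the bracket of (\ref{flow}) is $\kappa\{\,,\}_\delta$ with
$\{\,,\}_\delta=\{\,,\}_s+\delta\{\,,\}_o$ when $\kappa\ge1$. The
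directions of $\vC$ along the orbits $\gamma$ form finitely many smooth
curves, which cannot fill the sphere. After a constant rotation we may
therefore assume that they avoid $-\ve_3$.

\begin{lemma}
\label{nf}
There is a neighbourhood $\Omega$ of the orbits $\gamma$, and for each $N$
a symbol $K=\sum_{k<N}\delta^kK_k$ with $K=\bar K$ on $\Omega$, as
follows. The leading term $K_0=H_0+\vC'\cdot\vx$ is independent of $N$,
with $|\vC'|=|\vC|$ everywhere and $\vC'=|\vC|\ve_3$ on $\Omega$. The
other $K_k$ lie in $\cP_c$. Uniformly for $\kappa\ge1$ and bounded
$\lambda$:

(a) $\hat U^*\hat H\hat U=\hat K+O(\delta^N)$ in norm, for a unitary
$\hat U$.

(b) $H\circ\Psi=K|_{\eps=0}+O(\delta^N)$ with all derivatives, for a
canonical map $\Psi$ that preserves $|\vx|$ and fixes all points $(z,0)$.

(c) Let $h$ be $\bar K|_{\eps=0}$, written as a polynomial in $\mu=x_3$
and $\lambda^2=|\vx|^2$. The quantization of $\bar K$ commutes with
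$\hat S_3$. On the eigenspace $\hat S_3=m$ it equals
$\Op(h(\cdot\,;\eps m)+\hbar^2r_m)$, with $r_m$ in a bounded subset of
$C_c^\infty$.
\end{lemma}

\noindent\textit{Proof.}
The Moyal product has the expansion $\sum_l(\ui\hbar)^lM_l$. By the
Poincar\'e--Birkhoff--Witt theorem, the product of symmetrically ordered
polynomials is a finite sum $\sum_j(\ui\eps)^jB_j$, where $B_j$ does not
depend on $S$ and lowers the total degree by $j$ \cite{Gutt}. The bilinear
maps $M_l$ and $B_j$ are real, symmetric for even index and antisymmetric
for odd index. They begin with the ordinary product, followed by
$M_1=\frac12\{\,,\}_o$ and $B_1=\frac12\{\,,\}_s$. Since
$\hbar=\delta\eps$, we obtain for $a\in\cP$ and $G\in\cP_c$
\begin{equation}
\label{comm}
 \frac1{\ui\eps}[\hat a,\hat G]
 =\sum_{l<N}\delta^l\,\widehat{L_l(a,G)}+O(\delta^N)\,,\qquad
 L_l=2\sum_{j:\ j+l\ \mathrm{odd}}(\ui\eps)^{j+l-1}M_l\otimes B_j\,.
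\end{equation}
Indeed, the remainder consists of finitely many scalar Moyal remainders of
norm $O(\hbar^N/\eps)$, tensored with bounded monomials in $\hat{\vx}$.
This is why no constant depends on $S$. Each $L_l$ is local in $z$ and
takes values in $\cP_c$. At $\eps=0$ the series $\sum\delta^lL_l$ reduces
to $\{\,,\}_\delta$. Symmetric ordering commutes with rotations, so
$L_0=\{\,,\}_s$ exactly if one argument is affine in $\vx$. If both are
affine, then $B_j=0$ for $j\ge2$, and $L_1=\{\,,\}_o$.

Now $\hat a_\tau=\ue^{\ui\tau\hat G/\eps}\hat a\,\ue^{-\ui\tau\hat G/\eps}$
solves $\partial_\tau\hat a_\tau=[\hat a_\tau,\hat G]/(\ui\eps)$. We use
generators of the forms $G_0=\vxi(z)\cdot\vx$ and $\delta^kG_k$, $k\ge1$.
In both cases the equation
$\partial_\tau a_\tau=\sum_l\delta^lL_l(a_\tau,G)$ can be solved in $\cP$
order by order in $\delta$. In the second case this takes only
integrations in $\tau$. In the first case the part of order zero generates
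a $z$-dependent rotation of $\vx$, which preserves $\cP$ and $\cP_c$, and
one uses variation of constants. By (\ref{comm}) the solution truncated at
order $N$ satisfies the operator equation up to $O(\delta^N)$. By
Duhamel's formula and unitarity its quantization differs from
$\hat a_\tau$ by $O(\delta^N)$ for $0\le\tau\le1$. At $\eps=0$ the same
recursion yields the Taylor expansion in $\delta$ of $a$ composed with the
$\{\,,\}_\delta$-flow of $G|_{\eps=0}$, which is smooth in
$\delta\in[0,1]$.

Choose $\vxi\in C_c^\infty$ such that on a small $\Omega$ it is the
rotation vector of the shortest rotation from $\ve_3$ to $\vC/|\vC|$.
Conjugation with $G_0$ then produces the stated $K_0$. Suppose that the
terms of order less than $k$ are independent of $\phi$ on $\Omega$, and
let $R_k$ be the coefficient of $\delta^k$. Since $K_0$ is affine,
conjugation with $\delta^kG_k$ leaves the lower orders unchanged and turns
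$R_k$ into $K_k=R_k+\{K_0,G_k\}_s$. On $\Omega$ this is
$R_k-|\vC|\partial_\phi G_k$. We take for $G_k$ the polynomial solution of
$|\vC|\partial_\phi G_k=R_k-\bar R_k$ with zero average, cut off outside
$\Omega$. Then $K_k=\bar R_k$ on $\Omega$. Composing these steps for $k<N$
proves (a) and (b). The points $(z,0)$ are fixed because all generators
vanish at $\vx=0$.

For (c), note that the polynomials $x_3^j|\vx|^{2l}$ form a basis of those
independent of $\phi$. A product of commuting operators involves only the
even $B_j$. Hence $\hat x_3^j(\hat{\vx}^2)^l$ is the quantization of
$x_3^j|\vx|^{2l}$ plus $\eps^2$ times a $\phi$-independent polynomial of
lower degree in $\vx$. We invert this triangular relation and use
$\hat x_3=\eps m$ and $\hat{\vx}^2=\lambda^2$. It follows that on
$\hat S_3=m$ the quantization of $\bar K_k$ has the symbol
$\bar K_k|_{\eps=0}$, evaluated at $x_3=\eps m$ and $|\vx|=\lambda$, up to
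$O(\eps^2)$. For $k\ge2$ this error contributes
$O(\delta^k\eps^2)=O(\hbar^2)$. For $k=0,1$ there is no error. Indeed, by
the exact forms of $L_0$ and $L_1$ noted above, $R_1$, $G_1$ and $K_1$ do
not contain $\eps$ and have degree at most two, and the quantizations of
$x_3$, $x_3^2$, $|\vx|^2$ are exactly $\hat x_3$, $\hat x_3^2$,
$\lambda^2$. \eop

The normal form is available only on $\Omega$. The next lemma shows that
the rest of phase space, including the zeros of $\vC$, does not matter.

\begin{lemma}
\label{loc}
Let $V$ and $V'$ be Hermitian matrix symbols of size $O(1/\hbar)$ and of
weight $w$, with uniform bounds. Suppose that they and their first
derivatives have norm at most $c_0w$, with $c_0$ sufficiently small. If
$V=V'$ on $\Omega$, then
$\cN(\hat H_0+\hat V)=\cN(\hat H_0+\hat V')+O(\hbar^\infty)$.
\end{lemma}

\noindent\textit{Proof.}
Let $\Phi^t$ be the flow of $H_0$. A point of the energy shell either lies
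on some $\gamma$ or does not return at any time in $\supp\tilde\rho$. We
can therefore choose finitely many $\chi_j,b_j\in C_c^\infty$, supported
near the shell, with $0\le b_j\le1$, $b_j=1$ near $\supp\chi_j$ and
$\chi=\sum\chi_j=1$ near the shell, such that for each $j$ one of the
following holds:

(i) $\Phi^t(\supp b_j)$ is disjoint from $\supp b_j$ for all
$t\in\supp\tilde\rho$;

(ii) $\Phi^t(\supp b_j)\subset\Omega$ for $0\le t\le T$.

Put $\hat P=\hat H_0+\hat V$. For small $c_0$ and $\eta$ and
$|E'-E|\le\eta$, the operator $\hat P-E'$ is elliptic on $\supp(1-\chi)$.
A parametrix shows that the spectrum in $[E-\eta,E+\eta]$ is discrete and
that $(1-\hat\chi)\psi=O(\hbar^\infty)$ for the normalized eigenfunctions.
Their number is thus at most
$4\|\hat\chi\|_{\mathrm{HS}}^2=O(\hbar^{-d-1})$. As $\rho$ decays rapidly,
it follows that
\begin{equation}
\label{micro}
 \cN(\hat P)=\frac1{2\pi}\int\tilde\rho(t)\,\ue^{\frac\ui\hbar Et}
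 \Tr\big[\ue^{-\frac\ui\hbar\hat Pt}\hat\chi\big]\ud t+O(\hbar^\infty)\,.
\end{equation}

We claim that for $0\le t\le T$, and for matrix symbols $a_t$ of weight
$w$ that vanish on $\Phi^t(\supp b_j)$,
\begin{equation}
\label{prop}
 \Op(a_t)\,\ue^{-\frac\ui\hbar\hat Pt}\hat\chi_j=O(\hbar^\infty)\,.
\end{equation}
We may factor out the elliptic operator $\hat P+\ui$ and commute it
through the propagator. So it suffices to treat $a_t$ of weight $1$,
provided $\chi_j$ is allowed to be any matrix symbol with the same
support. For this we use H\"ormander's positive commutator method
\cite{Hor}. Let $\psi_t=\ue^{-\ui\hat Pt/\hbar}\hat\chi_j\psi$ with
$\|\psi\|=1$, and $\beta_t=b_j\circ\Phi^{-t}+t/(4T)$. For $0<r<1$ put
$e_r(y)=\ue^{-1/(r-y)}$ if $y<r$ and $e_r(y)=0$ otherwise, and let
$n_r(t)=\|\Op(e_r(\beta_t))\psi_t\|^2$. Then $n_r(0)=O(\hbar^\infty)$.
Since $\beta_t$ is scalar, $\dot n_r$ is the expectation value of an
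operator with leading symbol
\[
 2e_re_r'(\beta_t)\Big(\frac1{4T}+\{\beta_t,V\}_o\Big)=-Y_t^2\,,\qquad
 Y_t=\frac{e_r(\beta_t)}{r-\beta_t}
 \Big(\frac1{2T}+2\{\beta_t,V\}_o\Big)^{1/2}.
\]
For small $c_0$ the matrix under the root is uniformly positive, so $Y_t$
is a Hermitian symbol of weight $1$. Up to $O(\hbar^\infty)$ the operator
differs from $-\Op(Y_t)^2\le0$ by $\hbar$ times an operator whose symbol
is supported in $\{\beta_t\le r\}$. There $e_{r'}(\beta_t)$ is elliptic
for $r<r'<1$, and so
$\sup_tn_r\le c\hbar\sup_tn_{r'}+O(\hbar^\infty)$. Iteration gives
$n_{1/2}=O(\hbar^\infty)$. This proves (\ref{prop}), because
$\beta_t\le\frac14$ on $\supp a_t$.

In the trace we may replace $\hat\chi_j$ by $\hat\chi_j\hat b_j^2$, and
the trace norm of $\hat b_j$ is $O(\hbar^{-d-1})$. In case (i), cyclicity
and (\ref{prop}) with $a_t=b_j$ show that $\chi_j$ contributes
$O(\hbar^\infty)$ to (\ref{micro}). In case (ii), Duhamel's formula and
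(\ref{prop}) with $a_t=V-V'$ show that it contributes equally for $V$ and
$V'$, up to $O(\hbar^\infty)$. \eop

\noindent\textit{Proof of Theorem \ref{T1}.}
We first estimate $\Delta_\gamma$ for $\kappa\ge1$. To first order in
$\vx$, each factor of $\Psi$ rotates $\vx$ by the exponential of the
linear part of its generator. The total rotation therefore has a smooth
single-valued lift to SU(2). By Lemma~\ref{nf}(b) it conjugates the spin
transport along $\gamma$ to the transport in the field
$\kappa(\partial_\mu h|_{\mu=\lambda=0}\,\ve_3+O(\delta^N))$. The
variation of the action at fixed energy is
\begin{equation}
\label{dW}
 W_\gamma'=-\oint\partial_\mu h\,\ud t\,.
\end{equation}
Hence the unitary matrix $g_\gamma$ has the eigenvalues
$\exp(\pm\frac\ui2\kappa W_\gamma'|_{\mu=\lambda=0})+O(\kappa^{1-N})$,
which gives the bound on $\Delta_\gamma$.

Next let $\kappa\ge\hbar^{-\alpha}$ and $\alpha N\ge d+3$. Writing $F$ as
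a Fourier integral, we see from Lemma~\ref{nf}(a) that
$F(\hat U^*\hat H\hat U)-F(\hat K)$ has norm $O(\delta^N/\hbar)$. Its rank
is $O(\hbar^{-d-1})$, so $\cN(\hat H)=\cN(\hat K)+O(\hbar)$. For small
$\lambda_0$ and $\hbar$, Lemma~\ref{loc} allows us to replace $K$ by
$\bar K$. By Lemma~\ref{nf}(c) we are left with $2S+1$ scalar operators,
to each of which (\ref{micro}) and (\ref{scalar}) apply with a uniform
error $O(\hbar)$. Inserting the phases $m\Delta_\gamma$ costs
$O(S^2\kappa^{1-N})=O(\hbar S)$. This proves (\ref{TF1}) for
$\kappa\ge\hbar^{-\alpha}$, for any $\alpha>0$.

For smaller $\kappa$ we follow the weak-coupling expansion of \cite{BK}
and keep track of its constants. Put
$\ue^{-\ui\hat Ht/\hbar}\hat\chi\approx
\Op(\sum_{l<d+2}\hbar^lD_l(t))\,\ue^{-\ui\hat H_0t/\hbar}$, where
\[
 \partial_tD_0+\{D_0,H_0\}_o+\ui\kappa\,\hat{\vS}\cdot\vC\,D_0=0\,,\qquad
 D_0(0)=\chi\,.
\]
The higher $D_l$ solve the same equation with zero initial values and with
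sources given by the Moyal expansion. The homogeneous equation has a
unitary fundamental solution. By induction, every derivative of every
$D_l$ is therefore bounded by a power of $1+\kappa S$. Duhamel's formula
bounds the error in trace norm by $\hbar^2S$ times such a power. On
$\gamma$ we have $\tr D_0(T_\gamma)=\sum_m\ue^{\ui m\theta_\gamma}$. Thus
(\ref{micro}) and (\ref{scalar}), with $a=\tr D_l$, expand $\cN(\hat H)$
through order $\hbar$.

We also expand the sum in (\ref{TF1}) through order $\hbar$, by Taylor's
formula in $\mu=\hbar\kappa m$ and $\lambda^2$. The remainder is
$O(\hbar^2S(1+\kappa S)^4)$. By (\ref{theta}) the two leading terms agree.
Since $S\le\nu(1+\kappa)^\nu$, there is thus an exponent $Q\ge\nu+2$,
\emph{independent of $N$}, such that for small $\hbar$ with
$\hbar(1+\kappa)^Q\le1$ the error in (\ref{TF1}) has the form
\begin{equation}
\label{match}
 \hbar\sum_Wc_W(\kappa,S)\,\ue^{\frac\ui\hbar W}
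 +O\big(\hbar^2(1+\kappa)^Q\big)\,.
\end{equation}
Here $W$ runs over the distinct actions of the unperturbed orbits. The
$c_W$ do not depend on $\hbar$ and are bounded when $\kappa$ is bounded.

We now fix $\alpha=1/(2Q)$ and bound $c_W$ for large $\kappa$ by comparing
the two regimes. Given $\kappa$ and $S$, let $1/\hbar$ run through the
interval $[(1+\kappa)^Q,(1+\kappa)^Q+1]$. Then $\lambda\le\lambda_0$ and
$\kappa\ge\hbar^{-\alpha}$, so (\ref{match}) is $O(\hbar S)$ by the case
already proved. Hence $\sum_Wc_W\ue^{\ui W/\hbar}=O(S)$ on this interval.
Distinct exponentials are linearly independent on $[0,1]$, and a
translation of the interval only multiplies the $c_W$ by phases. Therefore
$c_W=O(S)$. Consequently (\ref{match}) is $O(\hbar S)$ whenever
$\hbar(1+\kappa)^Q\le1$. In the opposite case $\kappa\ge\hbar^{-\alpha}$
for small $\hbar$, so the proof is complete. \eop

\noindent\textit{Proof of Theorem \ref{T2}.}
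We treat one $\gamma$, drop its index, and put $\Lambda=\hbar\kappa^2$.
The error in (\ref{TF1}) is $O(1/\kappa)$ and hence $O(\Lambda^{-1/2})$.
Keeping $\lambda$ and $\delta$ frozen, we extend $A$ and $W$ from
$|\mu|\le\lambda_0$ to the real line, so that $A$ has compact support,
$|W''|$ is bounded above and below, and the higher derivatives are
bounded. As in \cite{BT} we apply Poisson summation,
\begin{equation}
\label{Poisson}
 \sum_{m=-S}^SA(\eps m)\,\ue^{\frac\ui\hbar W(\eps m)}
 =\sum_{k\in\mathbb{Z}}(-1)^{2Sk}
 \int\chi_S(u)A(\eps u)\,\ue^{\ui\psi_k(u)}\ud u\,,
\end{equation}
where $\psi_k(u)=W(\eps u)/\hbar+2\pi ku$. We have
$|\psi_k''|\asymp\Lambda$ and $\psi_k'''=O(\Lambda\eps)$. Each $\psi_k$
has one stationary point $u_k=\mu_k/\eps$, and neighbouring $u_k$ are at a
distance $\asymp1/\Lambda$.

Split $\chi_S(u)$ into $\chi_S(u_k)$ and $\chi_S(u)-\chi_S(u_k)$. To the
first part we apply stationary phase in $\mu=\eps u$, with large parameter
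$1/\hbar$. This gives the $k$-th term of (\ref{TF2}) with
$W(\mu_k)+2\pi k\mu_k/\kappa$ in place of $\cR_{\gamma k}$, up to
$O(\hbar\Lambda^{-1/2})$. Only $O(1+\Lambda S)=O(1/\hbar)$ values of $k$
contribute, so these errors add up to $O(\Lambda^{-1/2})$.

The second part is $J_k=\int b_k\ue^{\ui\psi_k}\ud u$ with
$b_k(u)=(\chi_S(u)-\chi_S(u_k))A(\eps u)$. The functions $b_k$ are
uniformly bounded, and so are the $L^1$ norms of $\eps b_k$, $b_k'$ and
$b_k''$. Let $\ell_k$ be the distance from $u_k$ to the set
$S\le|u|\le S+\frac14$. Then $b_k$ vanishes where $v=|u-u_k|<\ell_k$. For
$\ell_k\ge1$, two integrations by parts give
\begin{equation}
\label{ibp}
 |J_k|\le c\int_{v\ge\ell_k}\frac1{(\Lambda v)^2}
 \Big(|b_k''|+\frac{|b_k'|+\eps|b_k|}{v}+\frac{|b_k|}{v^2}\Big)\ud u
 \le\frac{c'}{(\Lambda\ell_k)^2}\,.
\end{equation}
The terms with $\ell_k\ge\max(1,\Lambda^{-1})$ therefore sum to
$O(\min(1,\Lambda^{-1}))$. If $\Lambda\le1$, there remain $O(1)$ terms,
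each $O(\Lambda^{-1/2})$ by van der Corput's lemma. If $\Lambda\ge1$,
there remain $O(\Lambda)$ terms. We split each of them smoothly into parts
with $v\le2$ and $v\ge1$. The first part is $O(\Lambda^{-3/2})$ by
stationary phase, because $b_k(u_k)=0$. The second is $O(\Lambda^{-2})$ as
in (\ref{ibp}). In all cases $\sum_k|J_k|=O(\Lambda^{-1/2})$.

The number $W(\mu_k)+2\pi k\mu_k/\kappa$ is the action on a resonant torus
of $h$, since by (\ref{dW}) the angle $\phi$ advances by $-\kappa W'$ in
one period. It remains to find a periodic orbit of $H\circ\Psi$ close to
this torus, for which we use Poincar\'e's argument \cite{Arnold}. Call a
quantity negligible if it is $O(\hbar^{\alpha N-c})$ with $c$ independent
of $N$. For $|I|\le\hbar(S+\frac13)$ one has
$\lambda^2-x_3^2\ge\eps^2/18$. The derivatives of $\vx$ with respect to
$(I,\phi)$ are thus bounded by powers of $1/\hbar$, and $H\circ\Psi-h$ is
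negligible in $C^4$. Under the flow of $h$ the action $I$ is constant, $z$
follows a uniformly smooth flow with parameter $\kappa I$, and $\phi$
results from an integration. For bounded times this flow therefore has
derivatives bounded by powers of $\kappa$. In the interaction picture the
perturbation is then still negligible. Hence the two flows differ by a
negligible amount in $C^2$ near the torus.

Take canonical coordinates $(y,\tau,H_0)$ near a point of $\gamma$, with
$\tau$ conjugate to $H_0$. On the section $\tau=0$ of the energy surface,
$(y,I,\phi)$ are canonical coordinates for either Hamiltonian. The return
map $(y,I,\phi)\mapsto(y',I',\phi')$ along $\gamma$ is exact symplectic.
For given $\phi$ consider the equations $y'=y$, $\phi'=\phi+2\pi k$ for
$(y,I)$. In the case of $h$, the first equation determines $y$ as a
function of $I$ by non-degeneracy. The second then reads
$-\kappa W'(\kappa I)=2\pi k$, with derivative $-\kappa^2W''$. The inverse
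Jacobian at the solution is thus bounded by a power of $1/\hbar$, as are
the second derivatives. For large $N$ the implicit function theorem gives
a solution $(y(\phi),I(\phi))$ for $H\circ\Psi$ at a negligible distance,
and this solution is $2\pi$-periodic in $\phi$. On this closed curve
exactness means $\oint(I'-I)\,\ud\phi=0$. So $I'=I$ at some point, and
this point lies on a periodic orbit. Its action differs from that of the
torus by a negligible amount. For large $N$ this proves (\ref{TF2}). \eop

The spin length $\hbar\sqrt{S(S+1)}$ cannot in general be replaced by
$\hbar S$ or by the Weyl-shifted value $\hbar(S+\frac12)$ discussed in
\cite{Reply}. Take $d=2$, $E>0$ and
\[
 H_0=\tfrac12(q_1^2+p_1^2)+\tfrac\omega2(q_2^2+p_2^2)\,,\qquad
 \vC=(q_2,p_2,1)\,,
\]
with irrational $\omega>0$. Let $\tilde\rho$ be supported near $2\pi$,
with $\tilde\rho(2\pi)\ne0$. There is a single orbit, and for $\delta=0$
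its continuations have period $2\pi$ and lie in the plane $q_2=p_2=0$. To
first order off this plane $G_0=q_2x_2-p_2x_1$. Since $\vxi$ vanishes on
the plane, we have there
\[
 R_1=\{H,G_0\}_o+\tfrac12\{\{H,G_0\}_s,G_0\}_o=-\tfrac12(x_1^2+x_2^2)\,,
\]
so that $h_1=-\frac12(\lambda^2-\mu^2)$. The analogue of (\ref{dW}) gives
$\partial W/\partial\lambda^2=\pi\delta+O(\delta^2)$. At fixed $S$ and
$\eps$, a spin of length $\hbar L$ therefore multiplies each term of
(\ref{TF1}) by $\ue^{\ui\pi\eps(L^2-S(S+1))}+O(\hbar)$. For $S=1/2$ and
small $\eps$ the two terms have the different limiting moduli
$|\tilde\rho(2\pi)|/|2\sin\pi(\omega\pm\eps/2)|$, so their sum stays away
from zero. Any $L\ne\sqrt3/2$ thus gives a wrong leading order.

We remark that for $\kappa\ge\hbar^{-\alpha}$ the smallness of $\lambda_0$
can be traded for global assumptions. Let $\lambda_1$ be arbitrary, with
$|H_0-E|-\lambda_1|\vC|\ge cw$ outside a compact set. Suppose that on
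$\{|H_0-E|\le\lambda_1|\vC|\}$ the field has no zeros and omits one
direction. Suppose also that all $H_0+\mu|\vC|$ with $|\mu|\le\lambda_1$
satisfy our regularity and non-degeneracy conditions at energy $E$. Then
(\ref{TF1}) holds for $\lambda\le\lambda_1$, with $\Delta_\gamma=0$ and
with $\gamma$ running over the orbits of $h(\cdot\,;\eps m)$ for each $m$.
To see this, let $\Omega$ contain the set just named. Only
Lemma~\ref{loc} needs a substitute. By ellipticity, the eigenfunctions of
the quantizations of $K$ and $\bar K$ near $E$ are microlocalized in
$\Omega$, where the two symbols agree. The difference $X$ of the two
operators $F(\cdot)$ is therefore $O(\hbar^\infty)$ on the range of
either. Hence $X^2=O(\hbar^\infty)$, and since $X$ is self-adjoint of rank
$O(\hbar^{-d-1})$, its trace is $O(\hbar^\infty)$. Two situations remain
outside our theorems: periodic orbits through zeros of $\vC$, where mode
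conversion occurs, and spins that grow faster than every power of
$\kappa$, as in the fixed-coupling limit of \cite{GU}.

\end{document}
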